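# Marginally large tableaux and B(∞): a short proof by raising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Lee proved that marginally large tableaux realize the crystal $B(\infty)$ in types $A_n$, $B_n$, $C_n$, $D_{n+1}$ and $G_2$. Their proof rests on the Kashiwara–Nakashima and Kang–Misra descriptions of the highest weight crystals $B(\lambda)$. We give a short proof, the same in all five types, that uses neither description. It needs only the crystal graph of the vector representation and Kashiwara's general theorems.

## 1. Previous work and what is new

Large tableaux were introduced by Cliff [C], who used the Kashiwara–Nakashima tableaux [KN] to compute the image of a Kashiwara embedding of $B(\infty)$ in the classical types. Hong and Lee [HL] proved that marginally large tableaux realize $B(\infty)$ in these types and in $G_2$. Type $A$ had been deduced earlier from Cliff's work; see [HL, §5.7].

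Isomorphisms with the PBW model were later constructed in type $A$ [CT], type $D$ [SST], and types $B$ and $C$ [CST]. These offer a second route to the classical cases, which needs the PBW theory and a case-by-case comparison of bracketing rules. To my knowledge, the simplest proof of the whole theorem has remained that of [HL].

That proof starts with $b\in B(\infty)$ and projects it to $B(\lambda)$ for a sufficiently large $\lambda$. Besides Kashiwara's general theorems, it uses:

1. the determination of all of $B(\lambda)$, carried out separately for each type in [KN] and [KM];
2. an inspection, for each type, of how the resulting column and configuration conditions behave on large tableaux;
3. Cliff's lemma that the projection of $b$ is eventually large, and the stabilization of weight multiplicities.

Most of the work lies in the first item, which is what identifies the tableaux that occur.

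**What is new is a proof that needs none of these three items.** We start with an explicitly given tableau and raise it. The lowering operators can destroy largeness, and they lead into the complicated part of $B(\lambda)$. The raising operators preserve our explicit set, and checking this reduces to two adjacent letters of one row. A single sequence of raising operators then shows that the tableau lies in $B(\lambda)$, gives its image in $B(\infty)$, and shows that this image is unaffected by padding. We never have to describe $B(\lambda)$ or verify the crystal axioms.

Several ideas are borrowed. Raising to a highest weight element is a standard technique, used for example in [KN]. The signature observation in Lemma 2(i) appears in the proof of [HL, Lemma 3.2], and in related forms in [SST, CST]; we prove it from scratch. What we call the core is the "reduced form" of [SST].

## 2. Background

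Let $\mathfrak g$ have type $A_n$, $B_n$, $C_n$, $D_{n+1}$ or $G_2$, with $n=2$ in the last case. The set of colours $I$ is $\{1,\dots,n+1\}$ in type $D_{n+1}$ and $\{1,\dots,n\}$ otherwise. We treat the Kashiwara operators $e_i,f_i$ as mutually inverse partial maps, so that the symbol $0$ can be used for a letter.

### Letters

The alphabet $J$ is the crystal of the vector representation, which is 7-dimensional for $G_2$. An arrow $x\xrightarrow{i}y$ means $f_ix=y$.

$$
\begin{aligned}
A_n:&\quad 1\xrightarrow{1}2\xrightarrow{2}\cdots\xrightarrow{n}n+1\\
B_n:&\quad 1\xrightarrow{1}\cdots\xrightarrow{n-1}n\xrightarrow{n}0\xrightarrow{n}\bar n\xrightarrow{n-1}\cdots\xrightarrow{1}\bar1\\
C_n:&\quad 1\xrightarrow{1}\cdots\xrightarrow{n-1}n\xrightarrow{n}\bar n\xrightarrow{n-1}\cdots\xrightarrow{1}\bar1\\
G_2:&\quad 1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}0\xrightarrow{1}\bar3\xrightarrow{2}\bar2\xrightarrow{1}\bar1
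\end{aligned}
$$

For $D_{n+1}$, replace the middle arrow of the $C_n$ graph by the two paths

$$
n\xrightarrow{n}n+1\xrightarrow{n+1}\bar n,\qquad n\xrightarrow{n+1}\overline{n+1}\xrightarrow{n}\bar n .
$$

Write $x\preceq y$ if there is a directed path, possibly empty, from $x$ to $y$. In type $D_{n+1}$ the letters $n+1$ and $\overline{n+1}$ are incomparable.

For $1\le k\le n$, let $J_k$ be the set of letters reachable from $k$ along arrows of colours $\ge k$. Thus $J_k=\{k,\dots,n+1\}$ in type $A$, and $J_k=\{x:k\preceq x\preceq\bar k\}$ in types $B,C,D$. In type $G_2$ we have $J_1=J$ and $J_2=\{2,3\}$.

Three facts are visible in the graphs, for $1\le k\le n$.

* **(V1)** $\varepsilon_i(k)=\delta_{i,k-1}$, and $\varphi_i(k)>0$ exactly when $\min(i,n)=k$.
* **(V2)** No arrow of colour $\ge k$ joins $J_k$ and its complement.
* **(V3)** Each letter of $J_k\setminus\{k\}$ has an incoming arrow, and all its incoming arrows have colour $\ge k$.

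### General facts about crystals

We use the following results of Kashiwara [K]; see also [HK]. They hold in every type, and [HL] uses them too.

**(K1) Tensor products.** A word $x_1\cdots x_m$ stands for $x_1\otimes\cdots\otimes x_m$. Under each letter $x$, write $\varepsilon_i(x)$ minus signs followed by $\varphi_i(x)$ plus signs. Repeatedly cancel adjacent pairs $+-$. The surviving minus and plus signs count $\varepsilon_i$ and $\varphi_i$ of the word. The operator $e_i$ acts at the rightmost surviving minus, and $f_i$ at the leftmost surviving plus. Each is undefined if there is no such sign.

In particular, an operator acts on a concatenation $uv$ by acting on one factor. That factor is $u$ if $\varphi_i(u)>\varepsilon_i(v)$.

If a word has weight $\lambda$ and no $e_i$ is defined on it, then its connected component is a copy of $B(\lambda)$, generated from that word by the $f_i$.

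**(K2) The crystal $B(\infty)$.** It is generated by the $f_i$ from an element $u_\infty$ of weight zero, and $\varepsilon_i(b)$ is the number of times $e_i$ can be applied to $b$. For each dominant $\lambda$ there is an injection

$$\iota_\lambda:B(\lambda)\longrightarrow B(\infty)$$

that sends the highest weight element to $u_\infty$ and commutes with the partial maps $e_i$. It is the inverse of the projection $\bar\pi_\lambda$ of [K, Theorem 5], restricted to the elements with nonzero image.

Consequently $\iota_\lambda$ preserves $\varepsilon_i$, shifts weights by $-\lambda$, and satisfies $\iota_\lambda(f_ib)=f_i\iota_\lambda(b)$ whenever $f_ib$ is defined.

## 3. The theorem

A *filling* is a Young diagram with $n$ nonempty rows and a letter in each box. Its word is read down each column, taking the columns from right to left. The operators $e_i,f_i$ act on fillings through their words, keeping the shape fixed.

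For a given shape, let $U_\lambda$ be the filling whose $k$-th row contains only the letter $k$, for each $k$. Here $\lambda$ is its weight, which we identify with the shape. By (V1), each minus sign of $U_\lambda$ is cancelled by the box above it, so the component of $U_\lambda$ is $B(\lambda)$. As in [HL, §2], the *semistandard tableaux* of shape $\lambda$ are identified with the elements of this component. We will use no combinatorial characterization of them.

The *margins* of a filling $T$ are

$$m_k(T)=\#\{\text{letters }k\text{ in row }k\}-\#\{\text{boxes in row }k+1\},\qquad 1\le k\le n,$$

where row $n+1$ is empty. The filling is *large* if all its margins are positive.

A *row word* is a word $x_1\cdots x_m$ with $x_1\succeq\cdots\succeq x_m$ and no two adjacent letters $0$. A filling is *admissible* if, for each $k$, its $k$-th row read from right to left is a row word in the alphabet $J_k$. Put

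$$\mathcal L=\{\text{large admissible fillings}\},\qquad \mathcal M=\{T\in\mathcal L:\text{all margins equal }1\}.$$

The set $\mathcal M$ is exactly the set of marginally large tableaux listed type by type in [HL, §§5.1–5.5].

For $T\in\mathcal L$ of shape $\lambda$, define

$$\operatorname{wt}_\infty T=\operatorname{wt}T-\lambda,\qquad \varphi_i^\infty(T)=\varepsilon_i(T)+\langle\alpha_i^\vee,\operatorname{wt}_\infty T\rangle .$$

Hong and Lee equip $\mathcal M$ with $\operatorname{wt}_\infty$, $\varepsilon_i$, $\varphi_i^\infty$ and the following operators, where $h=\min(i,n)$.

* $\hat f_i$: apply $f_i$. If the result is not large, insert a column $(1,\dots,h)$ immediately to the left of the changed box.
* $\hat e_i$: apply $e_i$. If the result is defined but is not in $\mathcal M$, delete the column of the changed box.

(In [HL, §5.6] the column height is written as $i$. For the colour $n+1$ of $D_{n+1}$ it must be read as $n$.)

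The *core* of an admissible filling is $(r_1,\dots,r_n)$, where $r_k$ is row $k$ read from right to left with its letters $k$ omitted. An element of $\mathcal L$ is determined by its core and its margins. Inserting or deleting a column $(1,\dots,k)$ changes $m_k$ by one and preserves the core and the other margins. So each core occurs with every choice of positive margins, and it occurs exactly once in $\mathcal M$.

Write $S\sim T$ if $S$ and $T$ have the same core. This is the equivalence relation of [HL, §3].

**Theorem (Hong–Lee).**

**(a)** *$\mathcal L$ is exactly the set of large semistandard tableaux. In particular, $\iota(T):=\iota_\lambda(T)$ is defined for every $T\in\mathcal L$ of shape $\lambda$.*

**(b)** *For $S,T\in\mathcal L$, we have $\iota(S)=\iota(T)$ if and only if $S\sim T$.*

**(c)** *The structure above makes $\mathcal M$ a crystal, and $\iota:\mathcal M\to B(\infty)$ is a crystal isomorphism.*

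**(d)** *The quotient $\mathcal T(\infty)=\mathcal L/{\sim}$ is a crystal, with $\operatorname{wt}_\infty,\varepsilon_i,\varphi_i^\infty,e_i$ computed on any representative, and $f_i$ computed on any representative $T$ for which $f_iT$ is large. For each $b\in B(\infty)$ some $\bar\pi_\lambda(b)$ is large. Its class does not depend on the choice of such a $\lambda$, and taking this class is an isomorphism $B(\infty)\to\mathcal T(\infty)$.*

Parts (a) and (c) are the explicit description in [HL, §5]. Part (d) is [HL, Theorems 3.4 and 4.3].

## 4. The proof

**Lemma 1.** *If $w$ is a row word, then so are $f_iw$ and $e_iw$, when defined.*

*Proof.* Suppose $f_i$ changes a letter $x$ into $x'$. Since $x\prec x'$, the row condition can fail only between $x'$ and the letter $y\succeq x$ just before it. From the graphs, failure means that

$$y=x,\qquad\text{or}\qquad y=x'=0,\qquad\text{or}\qquad \{y,x'\}=\{n+1,\overline{n+1}\}\ \text{ in type }D_{n+1}.$$

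In each case $\varphi_i(y)>0$ and $x\neq0$. Only the letter $0$ has an incoming and an outgoing arrow of the same colour, so $\varepsilon_i(x)=0$. Hence the plus signs of $y$ and $x$ form one unbroken run. Such a run is cancelled from its right end, so the leftmost surviving plus cannot belong to $x$. This is a contradiction.

For $e_i$, reverse the word and apply the arrow-reversing symmetry $x\leftrightarrow\bar x$, which fixes $0$. In type $A$, use $x\leftrightarrow n+2-x$ and relabel the colours by $i\leftrightarrow n+1-i$. This preserves row words and exchanges raising with lowering. ∎

**Lemma 2.** *Let $T\in\mathcal L$ have core $(r_1,\dots,r_n)$. Let $i\in I$, put $h=\min(i,n)$, and let $p$ be the box holding the rightmost $h$ in row $h$.*

**(i)** *The operators $e_i,f_i$ act on $T$ exactly as they act on the subword*

$$W=r_1r_2\cdots r_h\,h,$$

*whose last letter is taken from $p$. Moreover, $f_iT$ is defined.*

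**(ii)** *The fillings $f_iT$ and, when defined, $e_iT$ are admissible. Their cores, and whether $e_iT$ is defined, depend only on $i$ and the core of $T$.*

**(iii)** *The margins are unchanged, with two exceptions. If $f_i$ changes $p$, then $m_h$ drops by one. If $e_i$ changes the right neighbour of $p$ into $h$, then $m_h$ rises by one. In particular, $e_iT\in\mathcal L$ when it is defined.*

*Proof.* (i) Since $T$ is large and admissible, a column of height $k$ has the form $(1,\dots,k-1,x)$ with $x\in J_k$, and $p$ is at the bottom of its column. Write the word of $T$ as $uv$, where $u$ ends at $p$.

The word $u$ consists of $W$ interspersed with letters from $\{1,\dots,h-1\}$. By (V1), these extra letters carry no signs, and the final letter $h$ carries a plus. So $u$ has the same signs as $W$, and $\varphi_i(u)>0$.

A column of $v$ either equals $(1,\dots,h)$, which has no minus sign, or has height $k>h$. In the second case $h<n$, so $i=h<k$. By (V1) and (V3), the only possible minus sign in that column is a single one under a letter $i+1$ in row $i+1$. The letter $i$ just above cancels it. Hence $\varepsilon_i(v)=0$, and (i) follows from (K1).

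(ii) By (i), the operator acts on one of the row words $r_1,\dots,r_{h-1},r_hh$, say the one in row $k$. Since $k\le i$, Lemma 1 and (V2) show that the result is a row word in $J_k$. The rest of row $k$ consists of copies of $k$, the least letter of $J_k$, so the new filling is admissible. The second assertion holds because $W$, with its division into rows, depends only on $i$ and the core.

(iii) A margin changes only if a letter $k$ is created or destroyed in the affected row $k\le h$. The letters $1,\dots,h-1$ have no $i$-arrows, so $k=h$. As $h$ is the least letter of $J_h$, only $f_i$ can destroy it and only $e_i$ can create it. The new row is weakly increasing, so the changed box is $p$ in the first case and the right neighbour of $p$ in the second. ∎

### Proof of the theorem

**Step 1: every element of $\mathcal L$ can be raised to $U_\lambda$.** Let $T\in\mathcal L$ have shape $\lambda$. If $T\ne U_\lambda$, let $r_k$ be the first nonempty word of its core, and let $x$ be the first letter of $r_k$. By (V3), $\varepsilon_i(x)>0$ for some $i\ge k$. For this $i$, the word $W$ begins with $x$, so its first sign is a minus, which nothing can cancel. By Lemma 2, $e_iT$ is defined and lies in $\mathcal L$.

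Each such step makes an entry smaller, so the process ends, and

$$e_{i_l}\cdots e_{i_1}T=U_\lambda$$

for some $i_1,\dots,i_l$. Thus $T\in B(\lambda)$, and by (K2),

$$\iota(T)=f_{i_1}\cdots f_{i_l}u_\infty. \tag{1}$$

**Step 2: proof of (b).** Suppose $S\sim T$. By Lemma 2(ii) and (iii), the sequence of operators that empties the core of $T$ also empties the core of $S$. So $\iota(S)=\iota(T)$ by (1).

Conversely, suppose $\iota(S)=\iota(T)$. Insert columns $(1,\dots,k)$ into $S$ or $T$ until they have equally many columns of each height $k$. This does not change their cores, and therefore does not change their images. They now have the same shape $\lambda$, and $\iota_\lambda$ is injective, so they are equal. Hence the original cores were equal.

**Step 3: proof of (c).** Let $T\in\mathcal M$. By Lemma 2(iii), the insertion in $\hat f_i$ and the deletion in $\hat e_i$ concern a column $(1,\dots,h)$ and restore $m_h=1$. So $\hat f_iT$ and $\hat e_iT$ are the elements of $\mathcal M$ with the same cores as $f_iT$ and $e_iT$. By (b) and (K2),

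$$\iota(\hat e_iT)=\iota(e_iT)=e_i\iota(T),$$

where either all three terms are defined or none is.

For $\hat f_i$, take $T'\sim T$ with all margins equal to $2$. Lemma 2 gives $f_iT'\in\mathcal L$ and $f_iT'\sim\hat f_iT$. Therefore

$$\iota(\hat f_iT)=\iota(f_iT')=f_i\iota(T')=f_i\iota(T).$$

The set $\iota(\mathcal M)$ is thus closed under all $f_i$. It contains $u_\infty$, the image of the tableau with empty core, so it is all of $B(\infty)$. By (b), $\iota$ is injective on $\mathcal M$. By (K2), it carries $\operatorname{wt}_\infty$ and $\varepsilon_i$ to $\operatorname{wt}$ and $\varepsilon_i$, and hence $\varphi_i^\infty$ to $\varphi_i$. So $\iota$ identifies all the structure on $\mathcal M$ with that on $B(\infty)$. In particular, $\mathcal M$ is a crystal.

**Step 4: proof of (a).** Step 1 shows that the elements of $\mathcal L$ are semistandard. Conversely, let $T\in B(\lambda)$ be large, and choose a path of lowering operators from $U_\lambda$ to $T$. Along this path, the entries of row $k$ start at $k$ and can only increase, so the margins can only decrease. Every filling on the path is therefore large. Since $U_\lambda$ is admissible, Lemma 2(ii) shows inductively that they are all admissible. So $T\in\mathcal L$.

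**Step 5: proof of (d).** By (b) and (c), $\iota$ induces a bijection $\mathcal L/{\sim}\to B(\infty)$. Each class has a representative $T'$ with $f_iT'$ large, as in Step 3. By (K2), every operation in (d), computed on any allowed representative, corresponds under $\iota$ to the matching operation of $B(\infty)$. So the operations are well defined on classes, and the bijection is an isomorphism. Finally, for a large semistandard $T$ of shape $\lambda$, the equation $\bar\pi_\lambda(b)=T$ is equivalent to $\iota(T)=b$. The inverse isomorphism is therefore the map described in (d). ∎

### An example

In type $G_2$, let $T\in\mathcal M$ have rows $1\,1\,1\,0$ and $2\,3$. Its core is $(0,3)$. Step 1 gives

$$(0,3)\xrightarrow{e_1}(3,3)\xrightarrow{e_2}(3,\varnothing)\xrightarrow{e_2}(2,\varnothing)\xrightarrow{e_1}(\varnothing,\varnothing),$$

where the successive words $W$ are $01$, $332$, $32$ and $21$. Hence $\iota(T)=f_1f_2^2f_1u_\infty$. The same computation applies to every large tableau with this core.
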